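\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Vq}{V_{\widehat{\mathfrak{sl}}_\infty,\hbar}(\ell,0)}
\newcommand{\YE}{Y_{\mathcal E}^{\phi}}
\newcommand{\YW}{Y_W^{\phi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The module correspondence for quantum toroidal $\mathfrak{gl}_N$]
{Quantum toroidal $\mathfrak{gl}_N$ and its quantum vertex algebra:
a short proof of the module correspondence}
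\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Chen, Huang, Kong and
Tan, which identifies the restricted modules of level $\ell$ for quantum
toroidal $\mathfrak{gl}_N$ with the equivariant $\phi$-coordinated quasi
modules for the $\hbar$-adic quantum vertex algebra $\Vq$. The main step is to
apply a quadratic relation to the vacuum and deduce that its counterpart on a
module has no poles. This treats all quadratic relations at once, with no use
of the commutator formula for quasi modules.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we reprove by elementary formal calculus the main theorem of
\cite{CHKT}, which describes representations of quantum toroidal
$\mathfrak{gl}_N$ in terms of a quantum vertex algebra.

\subsection{Quantum toroidal algebras}
Quantum toroidal algebras go back to Ginzburg, Kapranov and Vasserot
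(\cite{GKV}). The algebra $\E_N$ of type $\mathfrak{gl}_N$ depends on a
parameter $p$ as well as on $q$ (see \cite{VV}). It is presented by Drinfeld
currents, subject to quadratic relations and cubic Serre relations. On suitable
modules, Serre relations can be expressed through composed currents, as in
Ding--Khoroshkin (\cite{DK}), or as the vanishing of a regularized product at
special points (see \cite{E,FJMM,CJKT}).

\subsection{Quantum vertex algebras}
After the work of Etingof and Kazhdan (\cite{EK}), Li developed $\hbar$-adic
quantum vertex algebras (\cite{Li1}) and $\phi$-coordinated quasi modules
(\cite{Li2}). Equivariant modules were studied in \cite{Li3,JKLT1,JKLT2}. Kong
(\cite{K1}) used this theory to describe the restricted modules of untwisted
quantum affinization algebras. Chen, Huang, Kong and Tan (\cite{CHKT}) then
treated $\E_N$, by means of an algebra $\Vq$ with an action of $\Z$. Related
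results have since been obtained at roots of unity (\cite{K2}) and for twisted
quantum affinizations (\cite{K3}).

The only proof of the theorem for $\E_N$ that we know is the one in
\cite{CHKT}. It determines the singular parts of the products of generators of
$\Vq$, inserts them in the commutator formula of \cite{JKLT2}, and sums the
resulting delta functions case by case. It also relies on several computations
from \cite{K1} and, through subalgebras of type $\widehat{\mathfrak{sl}}_3$, on
\cite[Theorem 5.17]{CJKT}.

\subsection{The main result and the plan of the proof}
Fix an integer $N\ge3$, a number $p\in\C^\times$ that is not a root of unity,
and any $\ell\in\C$. Theorem \ref{thm:main} states that the category of
restricted $\E_N$-modules of level $\ell$ is isomorphic to that of
$(\Z,\chi_{p^N})$-equivariant $\phi$-coordinated quasi $\Vq$-modules.

The simplification comes from Lemma \ref{le:transfer}. Write a quadratic
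relation as $A=B$, where $A$ is expanded in the order $z_1,z_2$ and $B$ in the
opposite order. Applying the relation to the vacuum shows that, on a module,
neither side has a pole at $z_1=z_2$. Equivariance moves every other possible
pole to this one. So there are no poles, and the two sides agree because their
Taylor expansions at $z_1=z_2$ do. The argument does not depend on the form of
the relation. The same removal of poles gives the relation between $x_i^+$ and
$x_i^-$.

In Section 2, we recall $\E_N$ and make the change of currents of
\cite{K1,CHKT}. In Section 3, we recall the definition of $\Vq$. In Section 4,
we prove the theorem, passing as in \cite{CHKT} through an intermediate
category of fields. The definitions of the two algebras and their modules are
taken from the literature, and everything needed to compare them is proved
here. This includes three known ingredients: Li's construction of nonlocal
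vertex algebras (Lemma \ref{le:Li}), an exponential formula of Kong (Lemma
\ref{le:E}), and the Ding--Khoroshkin computation of the Serre relation (Lemma
\ref{le:serre}).

We follow \cite{LL} for formal calculus, and write
$\delta(z)=\sum_{n\in\Z}z^n$. We set $q=e^\hbar$,
$[n]_a=(a^n-a^{-n})/(a-a^{-1})$, $[2]=q+q^{-1}$ and
\[
F(z)=(q^z-q^{-z})/z,
\]
which is $2\hbar$ times a unit of $\C[z^2][[\hbar]]$. On series in one variable
$z$, we put $D=z\,d/dz$. The symbol $\Sym$ denotes the sum over the two
permutations of $z_1,z_2$.

\section{The quantum toroidal algebra}

In this section, we recall restricted $\E_N$-modules and rewrite their
quadratic relations.

\subsection{Formal series}
Let $W$ be a topologically free $\C[[\hbar]]$-module. All operators are
$\C[[\hbar]]$-linear. \emph{Truncation conditions are always imposed modulo
each power of $\hbar$ separately}; the notation $W((z))$ and its variants are
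understood in this sense. A series of operators is \emph{regular} if it lies in
$\Hom(W,W((z_1,\dots,z_k)))$. A \emph{field} is a regular series in one
variable, and $\E_\hbar(W)$ is the module of fields. We use two standard facts.
\begin{itemize}
\item[(F1)] A polynomial that is nonzero modulo $\hbar$ acts invertibly on the
space $\Hom(W,W((z_1))\cdots((z_k)))$. For $k=2$, a series that lies in this
space for both orders of the variables is regular.
\item[(F2)] A regular series that vanishes at $z_1=z_2$ is $z_1-z_2$ times a
regular series. One that vanishes at $z_1=z_2e^\zeta$, with $\zeta$ a formal
variable, is zero.
\end{itemize}
For (F2), apply the series to a vector and consider its homogeneous components,
which are Laurent polynomials modulo $\hbar^n$.

Let $\mathcal P$ be the set of monic polynomials in $\C[t]$ with all roots in
$\Gamma=p^{N\Z}$, and put
\[
\mathcal O=\big(\mathcal P^{-1}\C[t,t^{-1}]\big)[[\hbar]].
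\]
Then $\gamma t-q^b$ is a unit of $\mathcal O$ for $\gamma\in\Gamma$ and
$b\in\C$. Unless stated otherwise $t=z_1/z_2$, and $\iota_{12}f(t)$,
$\iota_{21}f(t)$ are the expansions of $f\in\mathcal O$ at $t=\infty$ and at
$t=0$.

\subsection{Restricted $\E_N$-modules}
For $i,j\in\Z$, let $\underline i\in\{0,\dots,N-1\}$ be the residue of $i$
modulo $N$, and set $\bar\delta_{ij}=\delta_{\underline i,\underline j}$ and
\[
b_{ij}=2\bar\delta_{ij}-\bar\delta_{i,j+1}-\bar\delta_{i,j-1},\qquad
m_{ij}=\bar\delta_{i,j+1}-\bar\delta_{i,j-1},\qquad
p_{ij}=p^{\,j-i+m_{ij}}.
\]
Then $p_{ji}=p_{ij}^{-1}$, and
\begin{equation}\label{eq:p}
p_{i+N,j}=p^{-N}p_{ij},\qquad p_{ij}\in\Gamma\ \text{ if }b_{ij}\ne0,\qquad
p_{ij}=1\iff|i-j|\le1.
\end{equation}
In a formula with indices $i,j$, we abbreviate $s=p_{ij}t$ and $b=b_{ij}$. Put
\[
g_{ij}(t)=\frac{q^bs-1}{s-q^b},\qquad
\lambda_{ij}(t)=[b]_{q^D}\frac{s+1}{2(s-1)},\qquad
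\mu_{ij}(t)=[b]_{q^D}[\ell]_{q^D}\frac{s}{(s-1)^2}.
\]
These lie in $\mathcal O$ by \eqref{eq:p}. Under $(i,j,t)\mapsto(j,i,t^{-1})$
they become $g_{ij}^{-1}$, $-\lambda_{ij}$ and $\mu_{ij}$. Expanding in powers
of $s^{-1}$ gives
\begin{equation}\label{eq:log}
\log g_{ij}=F(D)\lambda_{ij},\qquad
F(D)\mu_{ij}(t)=\lambda_{ij}(q^{-\ell}t)-\lambda_{ij}(q^\ell t).
\end{equation}

The algebra $\E_N$ is topologically generated by a central element $\mathbf c$
and elements $h_i(n)$, $x_i^\pm(n)$ with $0\le i<N$, $n\in\Z$. Its currents are
\[
\phi_i^\pm(z)=\exp\Big(\pm\hbar h_i(0)\pm(q-q^{-1})\sum_{\pm n>0}h_i(n)z^{-n}\Big),
\qquad x_i^\pm(z)=\sum_{n\in\Z}x_i^\pm(n)z^{-n}.
\]
It is convenient to index them by all $i\in\Z$, through
\[
\Phi_i^\pm(z)=\phi_{\underline i}^\pm(p^{-i}z),\qquad
X_i^\pm(z)=x_{\underline i}^\pm(p^{-i}z).
\]
These families are \emph{periodic}, by which we mean $a_{i+N}(z)=a_i(p^{-N}z)$.
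Write
\[
S(u,v)=\Sym\big(u(z_1)u(z_2)v(w)-[2]u(z_1)v(w)u(z_2)+v(w)u(z_1)u(z_2)\big).
\]
After this rescaling of the variables, the defining relations of $\E_N$ at
$\mathbf c=\ell$ read
\begin{align*}
&[\Phi_i^\pm(z_1),\Phi_j^\pm(z_2)]=0,\tag{Q1}\\
&\Phi_i^+(z_1)\Phi_j^-(z_2)
 =\iota_{12}\frac{g_{ij}(q^\ell t)}{g_{ij}(q^{-\ell}t)}\,
 \Phi_j^-(z_2)\Phi_i^+(z_1),\tag{Q2}\\
&\Phi_i^+(z_1)X_j^\pm(z_2)
 =\iota_{12}g_{ij}(q^{\pm\ell/2}t)^{\pm1}X_j^\pm(z_2)\Phi_i^+(z_1),\tag{Q3}\\
&\Phi_i^-(z_1)X_j^\pm(z_2)
 =\iota_{21}g_{ij}(q^{\mp\ell/2}t)^{\pm1}X_j^\pm(z_2)\Phi_i^-(z_1),\tag{Q4}\\
&[X_i^+(z_1),X_j^-(z_2)]=\bar\delta_{ij}\,
 \frac{\Phi_j^+(q^{\ell/2}z_2)\delta(q^{-\ell}s)
 -\Phi_j^-(q^{-\ell/2}z_2)\delta(q^\ell s)}{q-q^{-1}},\tag{Q5}\\
&(s-q^{\pm b})X_i^\pm(z_1)X_j^\pm(z_2)
 =(q^{\pm b}s-1)X_j^\pm(z_2)X_i^\pm(z_1),\tag{Q6}\\
&S(X_i^\pm,X_j^\pm)=0\quad\text{if }|i-j|=1.\tag{Q7}
\end{align*}
When $b_{ij}=0$, the factor $s-1$ is to be omitted from both sides of (Q6), so
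that the two currents commute.

\begin{dfn}
A \emph{restricted $\E_N$-module of level $\ell$} is a topologically free
$\E_N$-module on which $\mathbf c=\ell$ and all $\phi_i^\pm(z)$, $x_i^\pm(z)$
are fields.
\end{dfn}

\subsection{A change of currents}
For $a(z)=\sum a(n)z^{-n}$, put
$a^\pm(z)=\frac12a(0)+\sum_{\pm n>0}a(n)z^{-n}$. As in \cite{K1,CHKT}, define
$\psi_i(z)$ and $y_i^\pm(z)$ by
\begin{equation}\label{eq:change}
\begin{gathered}
\Phi_i^\pm(q^{\pm\ell/2}z)=\exp\big(\pm F(D)\psi_i^\pm(z)\big),\\
y_i^+(z)=X_i^+(z),\qquad y_i^-(z)=X_i^-(q^{-\ell}z)k_i(z),\quad
\text{where }k_i(z)=\Phi_i^+(q^{-\ell/2}z)^{-1}.
\end{gathered}
\end{equation}
The fields without positive powers of $z$ form an $\hbar$-adically complete
algebra, which acts on $\E_\hbar(W)$ from the right. Hence \eqref{eq:change} is
an invertible change of variables, and the old currents are periodic families
of fields if and only if the new ones are. Put
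$\Theta_i(z)=\Phi_i^-(q^{-3\ell/2}z)k_i(z)$ and
\[
\Delta_{ij}=y_i^+(z_1)y_j^-(z_2)-\iota_{21}g_{ij}(t)^{-1}y_j^-(z_2)y_i^+(z_1).
\]
Consider the relations
\begin{align*}
&[\psi_i(z_1),\psi_j(z_2)]
 =\iota_{12}\mu_{ij}(q^\ell t)-\iota_{21}\mu_{ij}(q^{-\ell}t),\tag{R1}\\
&[\psi_i(z_1),y_j^\pm(z_2)]=\pm\big(\iota_{12}\lambda_{ij}(q^\ell t)
 -\iota_{21}\lambda_{ij}(q^{-\ell}t)\big)y_j^\pm(z_2),\tag{R2}\\
&(s-q^b)y_i^\pm(z_1)y_j^\pm(z_2)=(q^bs-1)y_j^\pm(z_2)y_i^\pm(z_1),\tag{R3}\\
&\big((s-1)(q^{2\ell}s-1)\big)^{\bar\delta_{ij}}\Delta_{ij}=0,\tag{R4}\\
&(q-q^{-1})\Delta_{ij}
 =\bar\delta_{ij}\big(\delta(s)-\Theta_j(z_2)\delta(q^{2\ell}s)\big).\tag{R5}
\end{align*}
Again $s-1$ is omitted from (R3) when $b_{ij}=0$. Note that (R5) implies (R4).

\begin{lem}\label{le:change}
The relations {\rm(Q1)--(Q4)} are equivalent to {\rm(R1)} and {\rm(R2)}. When
they hold, {\rm(Q5)} is equivalent to {\rm(R5)}, and {\rm(Q6)} to {\rm(R3)}.
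\end{lem}

\begin{proof}
Write $\tilde X_j^+=X_j^+$ and $\tilde X_j^-(z)=X_j^-(q^{-\ell}z)$. Take
logarithms, using $\mathrm{Ad}\,e^a=e^{\mathrm{ad}\,a}$ and \eqref{eq:log}, and
cancel $F(D)$. Then (Q1)--(Q4) become, respectively,
\begin{equation}\label{eq:halves}
\begin{aligned}
{}[\psi_i^\pm(z_1),\psi_j^\pm(z_2)]&=0,\\
[\psi_i^+(z_1),\psi_j^-(z_2)]&=\iota_{12}\mu_{ij}(q^\ell t),\\
[\psi_i^+(z_1),\tilde X_j^\pm(z_2)]
 &=\pm\iota_{12}\lambda_{ij}(q^\ell t)\tilde X_j^\pm(z_2),\\
[\psi_i^-(z_1),\tilde X_j^\pm(z_2)]
 &=\mp\iota_{21}\lambda_{ij}(q^{\mp\ell}t)\tilde X_j^\pm(z_2).
\end{aligned}
\end{equation}
The first two lines are equivalent to (R1), because
$\mu_{ij}(0)=\mu_{ij}(\infty)=0$. As
$k_j(z)=\exp(-F(D)\psi_j^+(q^{-\ell}z))$, they imply that $\psi_i^+$ commutes
with $k_j$ and that
\[
[\psi_i^-(z_1),k_j(z_2)]
=\iota_{21}\big(\lambda_{ij}(q^{-\ell}t)-\lambda_{ij}(q^\ell t)\big)k_j(z_2).
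\]
So the last two lines say that $[\psi_i^+(z_1),y_j^\pm(z_2)]$ and
$[\psi_i^-(z_1),y_j^\pm(z_2)]$ are the $\iota_{12}$ term and the $\iota_{21}$
term of (R2). This is equivalent to (R2), because
$\lambda_{ij}(\infty)=-\lambda_{ij}(0)$.

Now assume (Q1)--(Q4). By (Q3),
\begin{equation}\label{eq:k}
k_i(z_1)\tilde X_j^\pm(z_2)
=\iota_{12}g_{ij}(t)^{\mp1}\tilde X_j^\pm(z_2)k_i(z_1).
\end{equation}
Thus $\Delta_{ij}=[X_i^+(z_1),X_j^-(q^{-\ell}z_2)]k_j(z_2)$, which shows that
(Q5) and (R5) are equivalent. For the sign $+$, (Q6) is (R3). For the sign $-$,
\eqref{eq:k} turns the two sides of (R3) into those of (Q6) for $\tilde X^-$,
multiplied on the right by $q^bk_i(z_1)k_j(z_2)$.
\end{proof}

\section{The quantum vertex algebra of $\widehat{\mathfrak{sl}}_\infty$}

In this section, we recall the algebra $\Vq$ and its universal property.

\subsection{Nonlocal vertex algebras and exchange relations}
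\begin{dfn}[\cite{Li1}]
An \emph{$\hbar$-adic nonlocal vertex algebra} is a topologically free module
$V$ with a vector $\vac$ and a linear map $V\to\E_\hbar(V)$,
$a\mapsto Y(a,z)=\sum a_mz^{-m-1}$, such that $Y(\vac,z)=1$,
$Y(a,z)\vac\in a+zV[[z]]$, and weak associativity holds: for $a,b,c\in V$ and
$n\ge1$ there is $l\in\N$ with
\[
(z_0+z_2)^lY(a,z_0+z_2)Y(b,z_2)c\equiv(z_0+z_2)^lY(Y(a,z_0)b,z_2)c
\pmod{\hbar^n}.
\]
We write $\partial a=a_{-2}\vac$.
\end{dfn}

By an \emph{exchange relation} we mean an identity of finite sums
\begin{equation}\label{eq:ex}
\sum_r\iota_{12}f_r(t)\,a_r(z_1)b_r(z_2)
=\sum_r\iota_{21}f'_r(t)\,b'_r(z_2)a'_r(z_1),\qquad f_r,f'_r\in\mathcal O.
\end{equation}
It has two readings. For fields on $W$, it holds \emph{on $W$} if it is true
with $t=z_1/z_2$. For elements of $V$, it holds \emph{in $V$} if it is true
with $a(z)=Y(a,z)$ and $t=e^{z_1-z_2}$. In the second reading
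$f(e^z)\in\C((z))[[\hbar]]$, and $\iota_{12}$, $\iota_{21}$ expand in
nonnegative powers of $z_2$ and of $z_1$, respectively. Each of (R1)--(R4) is an
exchange relation, in which some factors may be the identity.

\subsection{The algebra $\Vq$}
For elements $\psi_i,y_i^\pm$ $(i\in\Z)$ of an $\hbar$-adic nonlocal vertex
algebra, put
\[
E(\psi_i)=\Big(\frac{F(1+\ell)}{F(1-\ell)}\Big)^{1/2}
\exp\Big(\big(-q^{-\ell\partial}F(\partial)\psi_i\big)_{-1}\Big)\vac,
\]
and consider the relations
\begin{align*}
&(q-q^{-1})(y_i^+)_0y_i^-=\vac-E(\psi_i),\qquad
 (q-q^{-1})(y_i^+)_1y_i^-=2\ell\hbar E(\psi_i),\tag{V1}\\
&(y_i^\pm)_0(y_i^\pm)_0y_j^\pm=0\ \text{ if }|i-j|=1,\qquad
 (y_i^\pm)_0y_j^\pm=0\ \text{ if }|i-j|>1.\tag{V2}
\end{align*}

The construction in \cite[\S3.3]{CHKT}, which follows \cite[\S5]{K1}, is this.
Consider all topologically free modules with fields satisfying (R1)--(R4) for
$t=e^{z_1-z_2}$. The coefficients of these fields generate a closed algebra
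$\mathcal A$ of natural operators on such modules. Call a submodule $M$
\emph{saturated} if $\hbar v\in M$ implies $v\in M$, and let $\mathcal A_+$ be
the least closed saturated left ideal containing the coefficients of negative
powers of $z$. Then $\mathcal A/\mathcal A_+$ is an $\hbar$-adic nonlocal vertex
algebra, generated by elements $\psi_i=h_{i,\hbar}$ and
$y_i^\pm=x_{i,\hbar}^\pm$ whose vertex operators are the given fields.

\begin{dfn}[\cite{CHKT}]
The algebra $V=\Vq$ is the quotient of $\mathcal A/\mathcal A_+$ by the least
closed saturated ideal modulo which (V1) and (V2) hold. The group $\Z$ acts on
$V$ through the automorphism $\rho$ with $\rho h_{i,\hbar}=h_{i+N,\hbar}$ and
$\rho x^\pm_{i,\hbar}=x^\pm_{i+N,\hbar}$.
\end{dfn}

The quantum Yang--Baxter operator of $V$ does not enter the notion of a module,
and we shall not need it. We need only the following (cf.\
\cite[Proposition 5.4]{K1}).

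\begin{lem}\label{le:univ}
If elements $\psi_i,y_i^\pm$ satisfy {\rm(R1)--(R4)}, {\rm(V1)} and {\rm(V2)} in
an $\hbar$-adic nonlocal vertex algebra $K$, then there is a unique homomorphism
$\theta:V\to K$ with $\theta h_{i,\hbar}=\psi_i$ and
$\theta x^\pm_{i,\hbar}=y_i^\pm$.
\end{lem}

\begin{proof}
The algebra $\mathcal A$ acts on $K$, and $\mathcal A_+$ kills $\vac$. This
gives a map $\theta:\mathcal A/\mathcal A_+\to K$ with
$\theta Y(a,z)=Y(\theta a,z)\theta$ for each generator $a$. By weak
associativity the elements $a$ with this property form a closed subalgebra, so
$\theta$ is a homomorphism. Its kernel is closed and saturated, so it factors
through $V$. It is unique because it is prescribed on generators.
\end{proof}

\begin{rem}
In \cite{CHKT} the relations are written with series $\tau$ and the Cartan
matrix $(a_{ij})$ of $\mathfrak{sl}_\infty$. To compare (R1) and (R2) with them,
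use
\[
\tau_{ij}(z)+a_{ij}\ell z^{-2}=\mu_{ij}(q^\ell e^z),\qquad
\tau_{ij}^{1,\pm}(z)+a_{ij}z^{-1}=\lambda_{ij}(q^\ell e^z).
\]
By \eqref{eq:p}, the other quadratic relations there are (R3) and (R4) up to
units of $\C[[z_1,z_2,\hbar]]$, except that (R3) is also divided by $t-1$ when
$i=j$. That gives an equivalent relation: (R3) makes
$(e^{z_1}-q^2e^{z_2})y_i^\pm(z_1)y_i^\pm(z_2)$ regular and antisymmetric, hence
divisible by $z_1-z_2$.

We have corrected three misprints in the version of May 2024. The delta function
in $[h_{i,\hbar}(z_1),h_{j,\hbar}(z_2)]$ lacks its factor $z_1^{-1}$, the term
$a_{ij}z^{-1}$ in $\tau_{ij}^{1,\pm}$ has an extra factor $\ell$, and the second
relation of (V1) has the opposite sign. These corrections are required by the
classical limit stated there, and the proof there uses the corrected forms.
\end{rem}

\section{The correspondence between modules for $\E_N$ and $\Vq$}

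In this section, we carry exchange relations between a vertex algebra and its
modules. We then match (V1) with (Q5), and (V2) with (Q7).

\subsection{Equivariant $\phi$-coordinated quasi modules}
Call a series $X$ in the space $\Hom(W,W((z_1))\cdots((z_k)))$ \emph{rational}
if, modulo each $\hbar^n$, there is $P\in\mathcal P$ such that $\Pi X$ is
regular, where $\Pi=\prod_{r<r'}P(z_r/z_{r'})$. For such $X$, define
$X|_{z_r=z_{r+1}e^\zeta}$ by substituting in the numerator and denominator of
$(\Pi X)/\Pi$ and expanding in $\zeta$. The result is independent of $P$. It is
a Laurent series in $\zeta$ whose coefficients are rational in the remaining
variables. Substitution respects sums, and products with series
$f(z_r/z_{r'})$ for $f\in\mathcal O$.

For fields $a,b$ such that $a(z_1)b(z_2)$ is rational, Li's products
(\cite{Li2}) are the fields $a_mb$ given by
\[
\YE(a,\zeta)b=\sum_{m\in\Z}(a_mb)(z)\,\zeta^{-m-1}
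=\big(a(z_1)b(z)\big)\big|_{z_1=ze^\zeta}.
\]
If $a,b$ are moreover adjacent factors in a longer rational product of fields,
then
\begin{equation}\label{eq:sub}
\big(\cdots a(z_r)b(z_{r+1})\cdots\big)\big|_{z_r=z_{r+1}e^\zeta}
=\cdots\big(\YE(a,\zeta)b\big)(z_{r+1})\cdots.
\end{equation}
Indeed, take one $P$ for both products. Once denominators are cleared, each side
is obtained by substituting in the regular factor
$P(z_r/z_{r+1})a(z_r)b(z_{r+1})$. In particular, when the products involved are
rational,
\begin{align}
\YE(a,\zeta_1)\YE(b,\zeta_2)c
&=\big(a(z_1)b(z_2)c(z)\big)\big|_{z_2=ze^{\zeta_2}}\big|_{z_1=ze^{\zeta_1}},
\label{eq:prod}\\
\YE\big(\YE(a,\zeta_0)b,\zeta_2\big)c
&=\big(a(z_1)b(z_2)c(z)\big)\big|_{z_1=z_2e^{\zeta_0}}\big|_{z_2=ze^{\zeta_2}}.
\label{eq:iter}
\end{align}

In this notation, the definition of \cite{Li3,JKLT2} for
$\phi(z,\zeta)=ze^\zeta$ and $\chi_{p^N}(n)=p^{nN}$ takes the following form.

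\begin{dfn}
A \emph{$(\Z,\chi_{p^N})$-equivariant $\phi$-coordinated quasi $V$-module}, or
\emph{equivariant module} for short, is a topologically free module $W$ with a
linear map $\YW:V\to\E_\hbar(W)$ such that, for $u,v\in V$, the product
$\YW(u,z_1)\YW(v,z_2)$ is rational and
\begin{gather*}
\YW(\vac,z)=1_W,\qquad \YW(\rho v,z)=\YW(v,p^{-N}z),\\
\YW(Y(u,\zeta)v,z)=\YE\big(\YW(u,z),\zeta\big)\YW(v,z).
\end{gather*}
\end{dfn}

A set of fields is \emph{compatible} if every product $a_1(z_1)\cdots a_k(z_k)$
of its members is rational. The next lemma and the method of its proof are due
to Li (\cite[\S\S4--5]{Li2}); see \cite{JKLT1,JKLT2} for the equivariant and
$\hbar$-adic versions.

\begin{lem}\label{le:Li}
Every compatible set lies in a compatible set $K$ such that $(K,\YE,1_W)$ is an
$\hbar$-adic nonlocal vertex algebra, with $\partial=D$ and with an automorphism
$\sigma:a(z)\mapsto a(p^{-N}z)$. An exchange relation among members of $K$ that
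holds on $W$ also holds in $K$.
\end{lem}

\begin{proof}
By Zorn's lemma, take a maximal compatible set $K$ containing the given one.
Compatibility is preserved on adjoining $1_W$, a linear combination of members,
an $\hbar$-adic limit of members, a field $a$ with $\hbar a\in K$, or
$\sigma^{\pm1}a$ with $a\in K$. It is also preserved on adjoining $a_mb$ with
$a,b\in K$: apply \eqref{eq:sub} once for each occurrence of $a_mb$ in a
product. So $K$ is stable under all these operations. In particular it is closed
and saturated in $\E_\hbar(W)$. Thus it is topologically free, and congruences
in $K$ modulo $\hbar^n$ can be checked on $W$. The vacuum axioms and
$\partial=D$ follow from $\YE(1_W,\zeta)a=a$ and $\YE(a,\zeta)1_W=a(ze^\zeta)$,
and $\sigma$ preserves $\YE$ by definition.

Work modulo $\hbar^n$. For $a,b,c\in K$, choose $P$ so that
$G=\Pi\,a(z_1)b(z_2)c(z)$ is regular. Multiply \eqref{eq:prod}, with
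$\zeta_1=\zeta_0+\zeta_2$, and \eqref{eq:iter} by $P(e^{\zeta_0+\zeta_2})$. Both
become
\[
P(e^{\zeta_0})^{-1}P(e^{\zeta_2})^{-1}G(ze^{\zeta_0+\zeta_2},ze^{\zeta_2},z).
\]
This is weak associativity, since $P(e^\zeta)$ is a power of $\zeta$ times a
unit of $\C[[\zeta]]$.

Finally, let $A=B$ be an exchange relation on $W$, so that $A$ is regular by
(F1). Given $c\in K$, put $C=P(z_1/z)P(z_2/z)A\,c(z)$, with $P$ chosen so that
$P(t)C$ is regular. Since $A$ is regular, $C$ is recovered from $P(t)C$ by
multiplying by either expansion of $1/P(t)$. One expansion shows that $C$ is
lower truncated in $z_2,z$, and the other that it is lower truncated in $z_1,z$.
So $C$ is regular. By \eqref{eq:prod}, each side of the relation in $K$, written
in variables $\zeta_1,\zeta_2$, sends $c$ to
$P(e^{\zeta_1})^{-1}P(e^{\zeta_2})^{-1}C(ze^{\zeta_1},ze^{\zeta_2},z)$.
\end{proof}

\subsection{Equivariant $\Vq$-modules}
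To pass in the other direction, from $V$ to a module, we remove poles.

\begin{lem}\label{le:pole}
Let $A(z_1,z_2)$ be rational, and suppose that $A|_{z_1=z_2e^\zeta}$ has no
negative powers of $\zeta$. If $P\in\mathcal P$ and $(t-1)P(t)A$ is regular
modulo $\hbar^n$, then so is $P(t)A$.
\end{lem}

\begin{proof}
For $G=(t-1)P(t)A$, the series
$G(z_2e^\zeta,z_2)=(e^\zeta-1)P(e^\zeta)A|_{z_1=z_2e^\zeta}$ vanishes at
$\zeta=0$. By (F2), $G$ is $t-1$ times a regular series. Cancel $t-1$ by (F1).
\end{proof}

For $m\in\Z$, the $m$th \emph{translate} of a relation \eqref{eq:ex} among
elements of $V$ is obtained by replacing $a_r$, $a'_r$, $t$ with $\rho^ma_r$,
$\rho^ma'_r$, $p^{-mN}t$.

\begin{lem}\label{le:transfer}
If an exchange relation and all its translates hold in $V$, then it holds for
the corresponding fields on every equivariant module $W$.
\end{lem}

\begin{proof}
Apply the relation to $\vac$ and call the result $\alpha(z_1,z_2)$. The left
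side contains no negative powers of $z_2$, and the right side none of $z_1$.
Hence $\alpha\in V[[z_1,z_2]]$.

Let $A$ and $B$ be the two sides of the relation on $W$. Both are rational, $B$
for the order $z_2,z_1$. By the module axiom,
$A|_{z_1=z_2e^\zeta}=\YW(\alpha(\zeta,0),z_2)$, which has no negative powers of
$\zeta$. Fix $n$, and take $P\in\mathcal P$ of least degree such that $P(t)A$ is
regular modulo $\hbar^n$. Lemma \ref{le:pole} gives $P(1)\ne0$. By equivariance,
the left side of the $m$th translate is $A(p^{-mN}z_1,z_2)$, so the same
argument gives $P(p^{-mN})\ne0$. As all roots of $P$ lie in $\Gamma$, we get
$P=1$. Thus $A$ is regular, and by symmetry so is $B$. Now \eqref{eq:prod} with
$c=1_W$ yields
\[
A(ze^{\zeta_1},ze^{\zeta_2})=\YW\big(\alpha(\zeta_1,\zeta_2),z\big)
=B(ze^{\zeta_1},ze^{\zeta_2}),
\]
and $A=B$ by (F2).
\end{proof}

Fields $\psi_i,y_i^\pm$ satisfying (R1)--(R4) on $W$ form a compatible set.
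Indeed, in each relation the coefficients of the two quadratic terms are units
of $\mathcal O$. So for any two of these fields $a,b$ there is, modulo
$\hbar^n$, some $P\in\mathcal P$ such that $P(t)a(z_1)b(z_2)$ is a combination
of $b(z_2)a(z_1)$, $a(z_1)$, $b(z_2)$ and $1_W$ with Laurent polynomial
coefficients. After a product is multiplied by a suitable $\Pi$, any one factor
can therefore be moved to the far right, which gives lower truncation in its
variable.

By Lemma \ref{le:Li}, the relations (V1) and (V2) thus make sense for such
fields. Let $\mathcal R$ be the category of topologically free modules $W$ with
periodic families of fields $\psi_i,y_i^\pm$ that satisfy (R1)--(R4) on $W$, and
satisfy (V1) and (V2) for the products $\YE$. Its morphisms are the linear maps
intertwining these fields.

\begin{prop}\label{pr:V}
The assignment $\psi_i(z)=\YW(h_{i,\hbar},z)$,
$y_i^\pm(z)=\YW(x^\pm_{i,\hbar},z)$ is an isomorphism from the category of
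equivariant $V$-modules to $\mathcal R$.
\end{prop}

\begin{proof}
Let $W$ be an equivariant module. The families $\psi_i,y_i^\pm$ are periodic by
equivariance. By \eqref{eq:p}, the $m$th translate of any of (R1)--(R4) for
$(i,j)$ is the same relation for $(i+mN,j)$. So these relations hold on $W$ by
Lemma \ref{le:transfer}. The relations (V1) and (V2) hold because $\YW$
preserves all products.

Conversely, let $W\in\mathcal R$, and let $K$ be given by Lemma \ref{le:Li} for
its fields. Then (R1)--(R4), (V1) and (V2) hold in $K$, and Lemma \ref{le:univ}
gives a homomorphism $\theta:V\to K$. By periodicity $\theta\rho$ and
$\sigma\theta$ agree on the generators, so they are equal. Thus $\YW=\theta$
makes $W$ an equivariant module.

A linear map that intertwines $a$ with $a'$ and $b$ with $b'$ also intertwines
$a_mb$ with $a'_mb'$. Hence a module structure is determined by the fields of
the generators, and the two categories have the same morphisms.
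\end{proof}

\subsection{The relations (V1) and (V2)}
In this subsection, $\psi_i,y_i^\pm$ are periodic families of fields satisfying
(R1)--(R4) on $W$, and $\Phi_i^\pm,X_i^\pm$ are given by \eqref{eq:change}. By
Lemma \ref{le:change}, (Q1)--(Q4) and (Q6) hold. We begin with the formula of
\cite[Lemma 8.7]{K1}, which is a case of Wick's theorem.

\begin{lem}\label{le:E}
We have $E(\psi_i)=\Theta_i$.
\end{lem}

\begin{proof}
Let $a=-q^{-\ell D}F(D)\psi_i$. Then $\Theta_i=e^{a^-}e^{a^+}$. By
\eqref{eq:halves} and \eqref{eq:log},
\[
[a^+(z_1),a^-(z_2)]=\iota_{12}\kappa(t),\qquad
\kappa(t)=\log g_{ii}(t)-\log g_{ii}(q^{2\ell}t).
\]
The fields $a^{[m]}=\sum_r\binom mr(a^-)^r(a^+)^{m-r}$ therefore satisfy
\[
a(z_1)a^{[m]}(z_2)=a^-(z_1)a^{[m]}(z_2)+a^{[m]}(z_2)a^+(z_1)
+m\,\iota_{12}\kappa(t)\,a^{[m-1]}(z_2).
\]
The first two terms on the right are regular. Hence
$a_{-1}a^{[m]}=a^{[m+1]}+m\kappa_0a^{[m-1]}$, where $\kappa_0$ is the constant
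term of $\kappa(e^\zeta)$. So $a_{-1}$ acts on the $a^{[m]}$ as
$\xi+\kappa_0\,d/d\xi$ acts on the powers $\xi^m$, and
$\exp(a_{-1})1_W=e^{\kappa_0/2}\Theta_i$. To find $\kappa_0$, put
$\beta(x)=(\sinh x)/x$ and write
\[
g_{ii}(q^{2\ell}e^\zeta)=\frac{\zeta+2(\ell+1)\hbar}{\zeta+2(\ell-1)\hbar}\cdot
\frac{\beta(\zeta/2+(\ell+1)\hbar)}{\beta(\zeta/2+(\ell-1)\hbar)}.
\]
The logarithm of the first factor has only negative powers of $\zeta$. The
second factor is a power series in $\zeta$ with constant term
$F(1+\ell)/F(1-\ell)$. Using this also with $0$ in place of $\ell$, we get
$e^{\kappa_0}=F(1-\ell)/F(1+\ell)$, as required.
\end{proof}

\begin{prop}\label{pr:V1}
The relation {\rm(V1)} is equivalent to {\rm(Q5)}.
\end{prop}

\begin{proof}
By Lemma \ref{le:change} we may replace (Q5) with (R5). In view of (R4) and
periodicity, only the case $i=j$ is at issue. Put
\[
f(t)=(t-1)(q^{2\ell}t-1),\qquad
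R=\frac1{t-1}-\frac{\Theta_i(z_2)}{q^{2\ell}t-1}.
\]
The right side of (R5) is $\iota_{12}R-\iota_{21}R$. So (R5) reads $A=B$, where
\[
A=(q-q^{-1})y_i^+(z_1)y_i^-(z_2)-\iota_{12}R
\]
and $B$ lies in $\Hom(W,W((z_2))((z_1)))$. The relation (R4) reads $fA=fB$. By
(F1), $fA$ is regular, and $A=B$ if and only if $A$ is regular.

Write $A|_{z_1=z_2e^\zeta}=\sum_mA_m\zeta^{-m-1}$. Modulo $\hbar^n$, $f$ divides
a power of $t-1$. So by Lemma \ref{le:pole}, $A$ is regular if and only if
$A_m=0$ for all $m\ge0$. Now $f(e^\zeta)$ is $\zeta(\zeta+2\ell\hbar)$ times a
unit of $\C[[\zeta,\hbar]]$, so the regularity of $fA$ gives
$A_{m+1}=-2\ell\hbar A_m$ for $m\ge1$. The condition is therefore $A_0=A_1=0$.
At $t=e^\zeta$ the singular part of $R$ is
$\zeta^{-1}-\Theta_i(\zeta+2\ell\hbar)^{-1}$, whence
\[
A_0=(q-q^{-1})(y_i^+)_0y_i^--1_W+\Theta_i,\qquad
A_1=(q-q^{-1})(y_i^+)_1y_i^--2\ell\hbar\Theta_i.
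\]
Lemma \ref{le:E} completes the proof.
\end{proof}

For the Serre relations we use the residue at a simple pole. Let $a,b$ be
fields such that $H=(z-\eta w)a(z)b(w)$ is regular, where $\eta=q^{\pm1}$. Write
$\iota_{w,z}$ for expansion in nonnegative powers of $z$. Then
\begin{equation}\label{eq:res}
\begin{gathered}
(a_0b)(w)=\Res_\zeta\frac{H(we^\zeta,w)}{w(e^\zeta-\eta)}
=\frac{H(\eta w,w)}{\eta w},\\
a(z)b(w)-\iota_{w,z}\frac{H}{z-\eta w}
=z^{-1}\delta(\eta w/z)H=\delta(\eta w/z)\,(a_0b)(w).
\end{gathered}
\end{equation}
The computation of $S(u,v)$ below follows \cite[Proposition 1]{DK}.

\begin{lem}\label{le:serre}
Let $u,v$ be fields such that
\begin{align*}
(z_1-q^2z_2)u(z_1)u(z_2)&=(q^2z_1-z_2)u(z_2)u(z_1),\\
(z-q^{-1}w)u(z)v(w)&=(q^{-1}z-w)v(w)u(z).
\end{align*}
Then there is a regular series $G(z_1,z_2,w)$, symmetric in $z_1,z_2$, with
\begin{gather}
(z_1-z_2)G=(z_1-q^2z_2)(z_1-q^{-1}w)(z_2-q^{-1}w)u(z_1)u(z_2)v(w),\label{eq:G}\\
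(u_0u_0v)(w)=w^{-2}G(qw,q^{-1}w,w),\label{eq:wheel}\\
S(u,v)=(u_0u_0v)(w)\,\Sym\big(\delta(qw/z_1)\delta(q^{-1}w/z_2)\big).\label{eq:S}
\end{gather}
The same statement holds with $q^{-1}$ in place of $q$.
\end{lem}

\begin{proof}
Let $H(z,w)$ be the common value of the two sides of the second hypothesis. It
is regular. The right side of \eqref{eq:G} equals
\begin{equation}\label{eq:two}
(z_1-q^2z_2)(z_1-q^{-1}w)u(z_1)H(z_2,w)
=(q^2z_1-z_2)(q^{-1}z_1-w)H(z_2,w)u(z_1),
\end{equation}
so it is regular too. It is antisymmetric in $z_1,z_2$ by the first hypothesis,
and (F2) gives $G$.

Put $d=u_0v$ and $\omega(z)=\iota_{w,z}\frac{z-qw}{qz-w}$. By \eqref{eq:res},
$H(q^{-1}w,w)=q^{-1}w\,d(w)$ and
\begin{equation}\label{eq:uv}
u(z)v(w)=\omega(z)v(w)u(z)+\delta(q^{-1}w/z)\,d(w).
\end{equation}
Equate each side of \eqref{eq:two} to $(z_1-z_2)G$, set $z_1=z$ and
$z_2=q^{-1}w$, and cancel $z-q^{-1}w$. This gives
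\[
qw^{-1}G(z,q^{-1}w,w)=(z-qw)u(z)d(w)=(z-qw)\big([2]-\omega(z)\big)d(w)u(z).
\]
A second use of \eqref{eq:res} yields \eqref{eq:wheel} and
\begin{equation}\label{eq:ud}
u(z)d(w)-\big([2]-\omega(z)\big)d(w)u(z)=\delta(qw/z)\,(u_0u_0v)(w).
\end{equation}
Now move $v(w)$ to the left in $S(u,v)$ by means of \eqref{eq:uv}:
\begin{align*}
S(u,v)={}&\Sym\Big(\big(\omega(z_1)\omega(z_2)-[2]\omega(z_1)+1\big)
 v(w)u(z_1)u(z_2)\Big)\\
&+\Sym\Big(\delta(q^{-1}w/z_2)
 \big(u(z_1)d(w)-([2]-\omega(z_1))d(w)u(z_1)\big)\Big).
\end{align*}
The coefficient in the first line is the expansion of
\[
\frac{(q^{-1}-q)w}{(qz_1-w)(qz_2-w)}\,(z_1-q^2z_2).
\]
Since $(z_1-q^2z_2)u(z_1)u(z_2)$ is antisymmetric, that line vanishes. By
\eqref{eq:ud}, the second line is the right side of \eqref{eq:S}. The proof for
$q^{-1}$ is identical.
\end{proof}

\begin{prop}\label{pr:V2}
The relation {\rm(V2)} is equivalent to {\rm(Q7)}.
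\end{prop}

\begin{proof}
Let $|i-j|>1$. By (R3), $(s-q^b)y_i^\pm(z_1)y_j^\pm(z_2)$ is regular, and by
\eqref{eq:p}, $p_{ij}e^\zeta-q^b$ is a unit of $\C[[\zeta,\hbar]]$. So
$(y_i^\pm)_0y_j^\pm=0$ holds automatically.

Let $|i-j|=1$, so that $p_{ij}=1$. The constant term of \eqref{eq:S} in
$z_1,z_2$ is $2u_0u_0v$. Thus, in Lemma \ref{le:serre},
\[
S(u,v)=0\iff u_0u_0v=0\iff G(qw,q^{-1}w,w)=0.
\]
This settles the sign $+$. For the sign $-$, apply the lemma to $(y_i^-,y_j^-)$
to get $G$, and its version for $q^{-1}$ to $(\tilde X_i^-,\tilde X_j^-)$ to get
$\tilde G$. Moving the factors $k$ to the right in \eqref{eq:G} by \eqref{eq:k},
we find
\[
G=\tilde G\,k_i(z_1)k_i(z_2)k_j(w).
\]
These factors are invertible and $\tilde G$ is symmetric in $z_1,z_2$. So
$G(qw,q^{-1}w,w)=0$ if and only if $\tilde G(q^{-1}w,qw,w)=0$. The first
condition is (V2). The second is $S(\tilde X_i^-,\tilde X_j^-)=0$, which is (Q7)
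with rescaled variables.
\end{proof}

\subsection{The main theorem}
We can now conclude. The fields $\psi_i(z)$ and $y_i^\pm(z)$ of
\eqref{eq:change} are those written $\hat\phi_{\underline i}(p^{-i}z)$ and
$\hat x^\pm_{\underline i}(p^{-i}z)$ in \cite{CHKT}.

\begin{thm}[Chen--Huang--Kong--Tan]\label{thm:main}
Every restricted $\E_N$-module $W$ of level $\ell$ has a unique structure of
$(\Z,\chi_{p^N})$-equivariant $\phi$-coordinated quasi $\Vq$-module with
\[
\YW(h_{i,\hbar},z)=\psi_i(z),\qquad
\YW(x_{i,\hbar}^\pm,z)=y_i^\pm(z)\qquad(i\in\Z),
\]
where $\psi_i,y_i^\pm$ are defined by \eqref{eq:change}. Conversely, the same
formulas make every $(\Z,\chi_{p^N})$-equivariant $\phi$-coordinated quasi
$\Vq$-module a restricted $\E_N$-module of level $\ell$. These constructions are
mutually inverse isomorphisms of categories.
\end{thm}

\begin{proof}
By Lemma \ref{le:change}, and because (R5) implies (R4), a restricted
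$\E_N$-module structure of level $\ell$ on $W$ amounts to periodic families of
fields $\psi_i,y_i^\pm$ that satisfy (R1)--(R4) and for which (Q5) and (Q7)
hold. By Propositions \ref{pr:V1} and \ref{pr:V2}, this is an object of
$\mathcal R$. A linear map intertwines the old currents in \eqref{eq:change} if
and only if it intertwines the new ones. So the category of restricted
$\E_N$-modules of level $\ell$ is isomorphic to $\mathcal R$, and Proposition
\ref{pr:V} finishes the proof.
\end{proof}

\end{document}
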